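\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\supp}{\operatorname{supp}}

\title{A L\'evy process with the law of a hypoelliptic heat kernel\\ on a unimodular Lie group has no jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a L\'evy process on a connected Lie group whose law at time one is the heat kernel of a left-invariant sub-Laplacian. We prove that the process has continuous paths if the group is unimodular. Equivalently, such a heat kernel belongs to no non-Gaussian convolution semigroup. No moment condition or symmetry is assumed on the process.

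For Riemannian heat kernels we remove the unimodularity assumption and find all the processes with the given law: they are obtained from Brownian motion by adding a periodic drift that acts by isometries. The same list is complete for the canonical sub-Laplacian of every semisimple group, and for every sub-Laplacian on a three-dimensional unimodular group. The proofs use tensor powers of finite-dimensional representations and the Plancherel trace.
\end{abstract}

\section{Introduction}

Convolution semigroups on Lie groups have been studied since Hunt \cite{hunt} described their generators as the sum of a drift, a diffusion and a jump part. Two questions concern a single probability measure: whether it is the value at time one of such a semigroup, and to what extent it determines the semigroup. For the first see \cite{dani,heyer}. This paper is about the second, the problem of uniqueness of embedding (see \cite{hazod}).

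On $\R^n$ the embedding is unique, because a characteristic function without zeros has only one continuous logarithm vanishing at the origin. On a noncommutative group the Fourier transform is operator-valued, and this argument is not available. The basic case is that of a Gaussian measure: can a process with jumps have, at time one, exactly the law of a Brownian motion? Cram\'er's theorem on the factors of a Gaussian law cannot be used to answer, since it already fails on the circle \cite{marc}. Nor is the size of the tails enough: on the Heisenberg group the central coordinate of Brownian motion has heavier tails than a Poisson variable.

Uniqueness among Gaussian semigroups was proved by Baldi \cite{baldi} on simply connected nilpotent groups of step two, by Pap \cite{pap} in every step, and by Barczy and Pap \cite{barczy} on the affine group of the line. The works closest to ours are those of Neuenschwander \cite{neu1,neu2}, who allows semigroups with jumps on simply connected nilpotent groups and on the affine group. These papers also treat Gaussian measures with a drift, which we do not consider. On the other hand, they concern groups with no compact subgroups and no semisimple part.

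We answer the question for the heat kernel of any left-invariant H\"ormander sum of squares $\Delta$ on any connected unimodular Lie group: \emph{every embedding is Gaussian} (Theorem \ref{t-nojump}). The group need not be linear, simply connected or of type I.

The embedding itself need not be unique. If $B$ is an element of the Lie algebra that commutes with $\Delta$ and satisfies $\exp B=e$, then $\Delta+B$ and $\Delta$ give the same law at time one. Our second result (Theorem \ref{t-list}) is that these are the only embeddings in the following cases.

\begin{center}
\begin{tabular}{|l|l|}\hline
Connected Lie group & Left-invariant structure\\ \hline
arbitrary & any Riemannian metric\\ \hline
semisimple & the canonical structure of a Cartan decomposition\\ \hline
unimodular & any structure with no non-central infinitesimal inner isometry\\ \hline
compact or nilpotent & any sub-Riemannian structure\\ \hline
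unimodular of dimension 3 & any sub-Riemannian structure\\ \hline
\end{tabular}
\end{center}

The jumps are excluded in three steps.
\begin{enumerate}
\item[i)] Traces in high tensor powers show that the jumps act trivially in every irreducible finite-dimensional representation. They therefore lie in a nilpotent normal subgroup.
\item[ii)] The semigroup commutes with $\Delta$. In a suitable quotient, this forces the L\'evy measure to be invariant under conjugation.
\item[iii)] The difference of the two generators has imaginary spectrum. We take its Plancherel trace against a central operator built from the L\'evy measure. For small time the jumps give a positive contribution that the differential terms cannot cancel.
\end{enumerate}
A non-unimodular group has no Plancherel trace. In the Riemannian case we replace it by a triangular truncation estimate of the kind proved by Kahan \cite{kahan}.

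The paper is organized as follows. Section \ref{s-def} contains the definitions and the statements. Steps i) and ii) are carried out in Section \ref{s-supp}. Section \ref{s-reg} contains step iii) and the end of the proofs. In Section \ref{s-ex} we list the embeddings on the three-dimensional unimodular groups.

\section{Heat kernels and their embeddings}\label{s-def}

Throughout, $G$ is a connected Lie group with identity $e$. Its Lie algebra $\g$ is identified with the left-invariant vector fields, and $Y_1,\dots,Y_n$ is a basis of $\g$. A \emph{quadratic element} is an operator $\sum q_{ij}Y_iY_j$ with $(q_{ij})$ real and symmetric. For $X\in\g$ we set $X^Rf(g)=\frac{d}{dt}f(e^{tX}g)|_{t=0}$, and we use the same superscript for the right-invariant version of a quadratic element.

\subsection{Left-invariant sub-Laplacians}

A \emph{sub-Laplacian} is an operator $\Delta=X_1^2+\dots+X_m^2$, where the $X_i$ generate $\g$ as a Lie algebra. It is \emph{elliptic} if they span $\g$. We denote by $\mu_s$ its heat measures, so that $e^{s\Delta}f(g)=\int f(gh)\,d\mu_s(h)$, and by $d$ the Carnot--Carath\'eodory distance.

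Let $\rho$ be the right regular representation on $L^2(G)$, taken with a right Haar measure. We use the following classical facts.
\begin{enumerate}
\item[(F1)] $\Delta$ is essentially self-adjoint on $C_c^\infty(G)$, and $P_s:=\rho(\mu_s)=e^{s\Delta}$ (see \cite{nelson,vsc}).
\item[(F2)] $\partial_s-\Delta$ is hypoelliptic on $\R\times G$ \cite{hormander}.
\item[(F3)] For every nonempty open set $O$ one has $\liminf_{s\to0}4s\log\mu_s(O)\ge-\inf_{g\in O}d(e,g)^2$ \cite{azencott,leandre}.
\item[(F4)] Every finite-dimensional representation $\pi$ is $\mu_s$-integrable, and $\pi(\mu_s)=e^{s\pi(\Delta)}$. Indeed, the image of Brownian motion under $\pi$ solves a linear stochastic equation.
\end{enumerate}

We set
\[
\mathfrak{k}_\Delta=\{B\in\g\ |\ [B,\Delta]=0\}.
\]
Thus $B\in\mathfrak{k}_\Delta$ if and only if $\ad B$ preserves the horizontal space $\operatorname{span}\{X_i\}$ and is skew-symmetric on it. These are the infinitesimal inner isometries of the structure.

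\subsection{Convolution semigroups}

A \emph{convolution semigroup} is a weakly continuous family $(\nu_t)_{t\ge0}$ of probability measures with $\nu_0=\delta_e$ and $\nu_t*\nu_s=\nu_{t+s}$. Fix $y_i\in C_c^\infty(G)$ that agree near $e$ with the exponential coordinates. By Hunt's theorem \cite{hunt,heyer}, for $f\in C_c^\infty(G)$ the limit $Af=\lim_{t\to0}t^{-1}(\nu_t(f)-f(e))$ exists and has the form
\begin{equation}\label{e-hunt}
Af=Bf(e)+\sum a_{ij}Y_iY_jf(e)+\int\Big(f(h)-f(e)-\sum y_i(h)Y_if(e)\Big)\,d\eta(h).
\end{equation}
Here $B\in\g$ and the matrix $(a_{ij})$ is positive semidefinite. The \emph{L\'evy measure} $\eta$ is a measure on $G\setminus\{e\}$ that is finite outside every neighborhood of $e$ and integrates $\sum y_i^2$. Conversely, every such functional generates exactly one convolution semigroup. The semigroup is \emph{Gaussian} if $\eta=0$. This means that the associated process has continuous paths.

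By a \emph{cutoff} we mean a function $\psi\in C_c^\infty(G)$ with $0\le\psi\le1$ and $\psi=1$ near $e$.

\begin{lemma}\label{l-weak}
For every cutoff $\psi$, the measures $t^{-1}(1-\psi)\nu_t$ converge to $(1-\psi)\eta$ against bounded continuous functions as $t\to0$. In particular, \eqref{e-hunt} holds for all bounded smooth $f$. Moreover, the L\'evy measure of the image of $(\nu_t)$ in a quotient group is the image of $\eta$, restricted to the complement of the identity.
\end{lemma}
\begin{proof}
By \eqref{e-hunt} we have convergence against test functions. The total masses converge to $-A\psi=\int(1-\psi)\,d\eta$. This proves the first statement, and the others follow from it.
\end{proof}

\subsection{Statement of the results}

\begin{definition}
An \emph{embedding} of $\mu_1$ is a convolution semigroup $(\nu_t)$ with $\nu_1=\mu_1$.
\end{definition}

\begin{theorem}\label{t-nojump}
Let $\Delta$ be a sub-Laplacian on a connected Lie group $G$. Assume that $G$ is unimodular, or that $\Delta$ is elliptic. Then every embedding of $\mu_1$ is Gaussian. Its generator is $\Delta+Q+B$, where $B\in\mathfrak{k}_\Delta$ and $Q$ is a quadratic element commuting with $\Delta$.
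\end{theorem}

\begin{theorem}\label{t-list}
Let $\Delta$ be a sub-Laplacian on a connected Lie group $G$. Assume one of the following:
\begin{enumerate}
\item[{\rm(a)}] $G$ is unimodular and $\mathfrak{k}_\Delta$ is the center of $\g$;
\item[{\rm(b)}] $\Delta+Z$ is an elliptic sub-Laplacian for some $\Ad$-invariant quadratic element $Z$, possibly zero.
\end{enumerate}
Then the embeddings of $\mu_1$ are exactly the semigroups
\begin{equation}\label{e-list}
\nu_t=\mu_t*\delta_{\exp tB},\qquad B\in\mathfrak{k}_\Delta,\quad \exp B=e.
\end{equation}
\end{theorem}

\begin{remark}
Condition (a) holds on nilpotent groups. Indeed, $\ad B$ is then nilpotent and skew-symmetric on the horizontal space, so it vanishes there, and hence on $\g$. Condition (b) holds on compact groups, with $Z$ a bi-invariant Laplacian. It also holds for the canonical sub-Laplacian $\Delta_{\mathfrak p}$ of a Cartan decomposition $\g=\mathfrak k\oplus\mathfrak p$ in which $\mathfrak p$ generates $\g$: one takes $Z=-\frac12(\Delta_{\mathfrak p}-\Delta_{\mathfrak k})$, a multiple of the Casimir element.
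\end{remark}

\begin{remark}
Outside conditions (a) and (b) we do not prove that $Q=0$. On a non-unimodular group we exclude jumps only under condition (b).
\end{remark}

\section{The support of the L\'evy measure}\label{s-supp}

In this section $G$ and $\Delta$ are arbitrary, and $(\nu_t)$ is an embedding of $\mu_1$. These assumptions pass to every quotient of $G$ by a closed normal subgroup.

\begin{lemma}\label{l-comm}
We have $\nu_t*\mu_s=\mu_s*\nu_t$ for all $s,t\ge0$. For $f\in C_c^\infty(G)$,
\begin{equation}\label{e-comm}
\nu_t(\Delta f)=\nu_t(\Delta^Rf),\qquad A(\Delta f)=A(\Delta^Rf).
\end{equation}
\end{lemma}
\begin{proof}
The operator $\rho(\nu_t)$ commutes with $\rho(\nu_1)=P_1$. Since $P_1$ is self-adjoint and positive, $\rho(\nu_t)$ also commutes with $P_1^{\,s}=P_s$. This is the first statement. Differentiating it at $s=0$, and then at $t=0$, gives \eqref{e-comm}.
\end{proof}

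\subsection{Finite-dimensional representations}

All representations in this subsection are real and finite-dimensional.

\begin{lemma}\label{l-mom}
Every representation $\pi$ is $\nu_t$-integrable, and $\pi(\nu_t)=e^{tA_\pi}$ for a real matrix $A_\pi$ with $e^{A_\pi}=e^{\pi(\Delta)}$. Formula \eqref{e-hunt} holds for the matrix coefficients of $\pi$.
\end{lemma}
\begin{proof}
Let $t\le1$. Since $\nu_t*\nu_{1-t}=\mu_1$, (F4) and Fubini's theorem give $\int\|\pi(gh)\|\,d\nu_t(g)<\infty$ for some $h$. Hence $\pi$ is $\nu_t$-integrable for $t\le1$, and then for all $t$. The map $t\mapsto\pi(\nu_t)$ is measurable and multiplicative. Its values are invertible because $\pi(\mu_1)$ is. It therefore extends to a measurable one-parameter group, which has the form $e^{tA_\pi}$.

The function $\varphi=\|\pi\|_{HS}^2$ is a coefficient of $\pi\otimes\pi$, so $\nu_t(\varphi)-\varphi(e)=O(t)$. The same holds for $\psi\varphi$, where $\psi$ is a cutoff. Thus $t^{-1}\nu_t((1-\psi)\varphi)$ stays bounded as $t\to0$. The coefficients of $\pi$ are then uniformly integrable with respect to the measures $t^{-1}(1-\psi)\nu_t$, and Lemma \ref{l-weak} gives the last statement.
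\end{proof}

Let $\Sigma$ be the set of finite products of elements of $\supp\eta$.

\begin{lemma}\label{l-char}
For every representation $\pi$ there is a constant $C_\pi$ such that $|\Tr\pi(hg)|\le C_\pi$ for all $h\in\Sigma$ and all $g$ with $d(e,g)<1$.
\end{lemma}
\begin{proof}
Set $f=\Tr\pi/\dim\pi$, so that $f^{2k}$ is the normalized character of $\pi_k=\pi^{\otimes2k}$. We have $\|\pi_k(\Delta)\|\le Ck^2$, with $C=4\sum\|\pi(X_i)\|^2$. The eigenvalues of $A_{\pi_k}$ have the same real parts as those of $\pi_k(\Delta)$. Hence the matrices $\pi_k(\nu_t)$ and $\pi_k(\mu_t)$ both have spectral radius at most $e^{Ck^2t}$. They commute by Lemma \ref{l-comm}. Taking $t=1/k$ we obtain
\begin{equation}\label{e-upper}
\int f^{2k}\,d(\nu_{1/k}*\mu_{1/k})\le e^{2Ck}.
\end{equation}

Let $h=h_1\cdots h_r$ with $h_i\in\supp\eta$, let $d(e,g)<1$, and let $0<a<|f(hg)|$. Choose open neighborhoods $O_i$ of $h_i$ and $O$ of $g$ such that $|f|>a$ on $O_1\cdots O_rO$. By Lemma \ref{l-weak} there is $c>0$ with $\nu_t(O_i)\ge ct$ for small $t$. By (F3), $\mu_{1/k}(O)\ge e^{-k}$ for large $k$. Since $f^{2k}\ge0$, inequality \eqref{e-upper} gives
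\[
a^{2k}\Big(\frac{c}{rk}\Big)^re^{-k}\le e^{2Ck}.
\]
Letting $k\to\infty$ we find $a\le e^{C+1/2}$. This bound does not depend on $h$ or $g$.
\end{proof}

\begin{proposition}\label{p-irr}
If $\pi$ is irreducible, then $\pi(h)$ is the identity for every $h\in\supp\eta$.
\end{proposition}
\begin{proof}
By analyticity, the matrices $\pi(g)$ with $d(e,g)<1$ span the algebra generated by $\pi(G)$. This algebra is semisimple, so its trace form is nondegenerate. Lemma \ref{l-char} then shows that $\pi(\Sigma)$ is bounded. A unipotent matrix with bounded powers is the identity, so it remains to prove that $\pi(h)$ is unipotent.

Let $\pi'=\pi\oplus\pi^*\oplus1$, and let $f$ be its normalized character. Then $f(e)=1$ and $df(e)=0$. For $h\in\supp\eta$ the traces of the powers of $\pi'(h)$ are bounded, by Lemma \ref{l-char}. Hence the eigenvalues of $\pi'(h)$ have modulus at most one, and $|f(h)|\le1$.

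Taking determinants in Lemma \ref{l-mom}, for the representation $\pi'^{\otimes2k}$, we get $A(f^{2k})=\Delta(f^{2k})(e)$. Since $df(e)=0$, the second derivatives of $f^{2k}$ at $e$ are $2k$ times those of $f$. Therefore \eqref{e-hunt} gives
\[
\int\frac{1-f^{2k}}{k}\,d\eta=c\qquad(k\ge1),
\]
with $c$ independent of $k$. On $\supp\eta$ the integrand lies between $0$ and the integrable function $1-f^2$, and it tends to zero. Thus $c=0$, and the case $k=1$ shows that $f^2=1$ on $\supp\eta$. It follows that all the eigenvalues of $\pi'(h)$ are equal. One of them is $1$, so $\pi(h)$ is unipotent.
\end{proof}

\subsection{Invariance under conjugation}

\begin{lemma}\label{l-inv}
If $\eta$ is carried by a closed abelian normal subgroup $V$, then $\eta$ is invariant under conjugation.
\end{lemma}
\begin{proof}
Let $\mathfrak v$ be the Lie algebra of $V$. An orthogonal change of the family $(X_i)$ does not affect $\Delta$. We may thus assume that $X_1,\dots,X_r$ are independent modulo $\mathfrak v$, and that the other $X_i$ lie in $\mathfrak v$.

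Fix $j\le r$. Let $x$ be the lift to $G$ of a smooth function on $G/V$, chosen so that $x(e)=0$ and $X_ix(e)=\delta_{ij}$. At every point of $V$ we have
\[
x=0,\qquad X_ix=X_i^Rx=\delta_{ij},\qquad \Delta x=\Delta^Rx.
\]
For $\varphi\in C_c^\infty(G\setminus\{e\})$ it follows that $(\Delta-\Delta^R)(x\varphi)=2(X_j-X_j^R)\varphi$ on $V$. By \eqref{e-comm},
\[
\int(X_j-X_j^R)\varphi\,d\eta=0.
\]
The flow of $X_j-X_j^R$ is $g\mapsto e^{-tX_j}ge^{tX_j}$, so this flow preserves $\eta$. For $j>r$ the same flow is trivial on $V$. Since the subgroups $e^{\R X_j}$ generate $G$, the lemma follows.
\end{proof}

\begin{lemma}\label{l-bdd}
Let $G$ act linearly on a finite-dimensional real vector space $E$. Suppose that it preserves a measure $\lambda$ on $E\setminus\{0\}$ that is finite outside every neighborhood of $0$ and whose support spans $E$. Then $G$ preserves a Euclidean norm on $E$.
\end{lemma}
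\begin{proof}
It is enough to show that the image of $G$ in $GL(E)$ is bounded. If it is not, there are $g_k$ with $\|g_k\|\to\infty$ and $g_k/\|g_k\|\to a\ne0$. Then $|g_kw|\to\infty$ for $w\notin\ker a$. By Fatou's lemma, for every $R>0$,
\[
\lambda(E\setminus\ker a)\le\liminf_k\lambda\{|g_kw|>R\}=\lambda\{|w|>R\}.
\]
The right-hand side tends to $0$ as $R\to\infty$. Hence $\supp\lambda\subset\ker a$, a contradiction.
\end{proof}

We now introduce the situation to which the problem will be reduced.
\begin{description}
\item[(H)] The L\'evy measure is invariant under conjugation. It is carried by a closed normal subgroup $V$, which is either central, or a vector group with a $G$-invariant Euclidean norm.
\end{description}
Under (H), the identity has arbitrarily small conjugation-invariant neighborhoods in $V$.

\begin{proposition}\label{p-red}
If $\eta\ne0$, there is a quotient of $G$ in which the L\'evy measure is nonzero and satisfies {\rm(H)}. If $G$ is unimodular, so is this quotient.
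\end{proposition}
\begin{proof}
Let $N$ be the smallest closed normal subgroup containing $\supp\eta$. By Proposition \ref{p-irr}, $N$ acts trivially on the composition factors of the adjoint representation. Thus $\Ad(N)$ is a unipotent group. Since the kernel of $\Ad$ is central, $N$ is nilpotent. In particular the closure $N'$ of $[N,N]$ is different from $N$.

In $G/N'$ the L\'evy measure $\eta_1$ is carried by the abelian group $V_1=N/N'\neq\{e\}$. It is invariant by Lemma \ref{l-inv}. By the choice of $N$, its support then generates a dense subgroup of $V_1$. We distinguish three cases.
\begin{itemize}
\item If $V_1$ is not connected, we divide by its identity component. The image $V$ of $V_1$ is discrete and normal, hence central.
\item If $V_1$ is connected and noncompact, we divide by its maximal torus. The image $V$ is a vector group, and Lemma \ref{l-bdd} gives an invariant Euclidean norm on it.
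\item If $V_1$ is a torus, it is central because $G$ is connected. We take $V=V_1$.
\end{itemize}
In each case $V\ne\{e\}$, so the L\'evy measure of the quotient is nonzero. It satisfies (H).

We have divided $G$ by a subgroup of $N$. To prove the last statement, it is therefore enough to show that the eigenvalues of $\Ad g$ on the Lie algebra $\mathfrak n$ of $N$ have modulus one, for all $g\in G$.

Let $U=\exp\mathfrak u$ be the smallest connected unipotent subgroup of $GL(\g)$ containing $\Ad(N)$. It is normalized by $\Ad(G)$. Let $E=U/[U,U]\simeq\mathfrak u/[\mathfrak u,\mathfrak u]$. The homomorphism $N\to E$ is continuous and equivariant, and it factors through $V_1$. Its image spans $E$, by minimality of $U$. Hence the image of $\eta_1$ in $E\setminus\{0\}$ satisfies the assumptions of Lemma \ref{l-bdd}, and the eigenvalues of $g$ on $E$ have modulus one.

The successive quotients of the lower central series of $\mathfrak u$ are quotients of tensor powers of $E$, so the same is true on $\mathfrak u$. Finally, $\ad:\mathfrak n\to\mathfrak u$ is equivariant and $G$ acts trivially on its kernel. The claim follows.
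\end{proof}

\section{The generator in the regular representation}\label{s-reg}

\subsection{Restriction to the spectral subspaces of the sub-Laplacian}

Let $\cM$ be the von Neumann algebra generated by $\rho(G)$, and let $\cN$ be the algebra of elements of $\cM$ that commute with all the $P_s$. By Lemma \ref{l-comm}, the contraction semigroup $R_t=\rho(\nu_t)$ lies in $\cN$. We denote its generator by $\mathcal A$. For $\Lambda\ge2$, let $\Pi_\Lambda$ be the spectral projection of $-\Delta$ for the interval $[0,\Lambda]$, and let $\cH_\Lambda$ be its range. Operators on $\cH_\Lambda$ are extended by zero on the orthogonal complement.

\begin{proposition}\label{p-T}
For $s>0$, the range of $P_s$ consists of smooth vectors of $\rho$ and is contained in the domain of $\mathcal A$. The restriction $T_\Lambda$ of $\mathcal A-\Delta$ to $\cH_\Lambda$ is bounded and belongs to $\cN$. It is a finite sum
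\begin{equation}\label{e-T}
T_\Lambda=\sum_{k\in\Z}2\pi ik\,E_k,
\end{equation}
where $E_k\in\cN$, $E_kE_l=\delta_{kl}E_k$ and $\sum E_k=\Pi_\Lambda$.
\end{proposition}
\begin{proof}
For $f,f'\in L^2(G)$, the bounded function $(s,h)\mapsto\langle\rho(h)P_sf,f'\rangle$ solves the heat equation in the sense of distributions. It is smooth by (F2). Thus $P_sf$ is a weakly smooth vector, hence a smooth vector \cite{poulsen}. By Lemma \ref{l-weak}, $t^{-1}(R_t-1)P_sf$ converges weakly as $t\to0$. The weak and strong generators of a strongly continuous semigroup coincide, so $P_sf$ is in the domain of $\mathcal A$.

The space $\cH_\Lambda$ is contained in the range of $P_s$, and it is invariant under $R_t$. By the closed graph theorem $\mathcal A$ is bounded on it. Hence $T_\Lambda\in\cN$, and on $\cH_\Lambda$ we have $e^{T_\Lambda}=R_1P_1^{-1}=1$. The spectrum of $T_\Lambda$ is thus a finite subset of $2\pi i\Z$. Since the zeros of $e^z-1$ are simple, the holomorphic functional calculus gives \eqref{e-T}.
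\end{proof}

The idempotents $E_k$ are not known to be orthogonal. If they were, $T_\Lambda$ would be skew-adjoint and the proof would end here. The next two subsections deal with this point.

\subsection{Unimodular groups}

Let $G$ be unimodular, and let $p_s$ be the density of $\mu_s$. It is positive, symmetric and square integrable \cite{vsc}, and $P_sf=f*p_s$. The algebra $\cM$ carries the Plancherel trace $\tau$, for which $\tau(y^*y)=\|k\|_{L^2}^2$ when $yf=f*k$ (see \cite{dixmier}). For $x\in\cM$ we have $xP_sf=f*(xp_s)$. Therefore
\begin{equation}\label{e-omega}
\omega_s(x):=\langle xp_s,p_s\rangle=\tau(P_sxP_s).
\end{equation}
For groups of type I and $x=\rho(g)$, this is the expression of the heat kernel through the noncommutative Fourier transform given in \cite{abgr}. For $x,y\in\cN$, formula \eqref{e-omega} yields
\[
\omega_s(xy)=\tau(P_sx\,yP_s)=\tau(yP_s\,P_sx)=\omega_s(yx).
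\]
Thus $\omega_s$ is a finite trace on $\cN$.

\begin{proposition}\label{p-unim}
If $G$ is unimodular and {\rm(H)} holds, then $\eta=0$.
\end{proposition}
\begin{proof}
Assume that $\eta\ne0$. Let $\sigma_0$ be the restriction of $\eta$ to the complement in $V$ of an invariant neighborhood of $e$, so small that $\sigma_0\ne0$. Let $\sigma$ be the sum of $\sigma_0$ and of its image under inversion. These measures are finite, invariant under conjugation, and vanish near $e$. Hence $\rho(\sigma_0)$ and $z=\rho(\sigma)$ lie in the center of $\cM$, and $z$ is self-adjoint.

Let $e_k\in\cN$ be the orthogonal projection onto the range of $E_k$. Then $e_kE_k=E_k$ and $E_ke_k=e_k$, so
\[
\omega_s(zE_k)=\omega_s(ze_kE_k)=\omega_s(zE_ke_k)=\omega_s(ze_k)\in\R.
\]
By \eqref{e-T}, the number $\omega_s(zT_\Lambda)=\langle\Pi_\Lambda(\mathcal A-\Delta)p_s,zp_s\rangle$ is purely imaginary. As $\Lambda\to\infty$ it converges to $A\varphi_s-\Delta\varphi_s(e)$, where
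\[
\varphi_s(h)=\langle\rho(h)p_s,zp_s\rangle=\int p_{2s}(v^{-1}h)\,d\sigma(v).
\]
The function $\varphi_s$ is bounded, smooth and positive, so this limit is also real. We conclude that
\begin{equation}\label{e-key}
A\varphi_s=\Delta\varphi_s(e)\qquad\text{for all }s>0.
\end{equation}

We now let $s\to0$. Let $W$ be an open neighborhood of $e$ in $G$ with $\sigma(W)=0$. We have $\partial_s\varphi_s=2\Delta\varphi_s$, and the measures $\varphi_s(h)\,dh$ converge weakly to $\sigma$. Extended by zero for $s\le0$, the function $\varphi_s(h)$ is therefore a distributional solution of the same equation on $\R\times W$. It is smooth by (F2). Hence $\varphi_s\to0$ in $C^\infty(W)$.

Take a cutoff $\psi$ supported in $W$. From \eqref{e-key},
\[
\int\varphi_s\,d\sigma_0\le\int(1-\psi)\varphi_s\,d\eta=\Delta\varphi_s(e)-A(\psi\varphi_s)\longrightarrow0.
\]
On the other hand $\rho(\sigma_0)p_1=P_{1-s}\,\rho(\sigma_0)p_s$ for $s<1$, and $\sigma\ge\sigma_0$. Therefore
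\[
\int\varphi_s\,d\sigma_0=\langle\rho(\sigma_0)p_s,\rho(\sigma)p_s\rangle\ge\|\rho(\sigma_0)p_s\|^2\ge\|\rho(\sigma_0)p_1\|^2>0.
\]
This is a contradiction.
\end{proof}

\subsection{Elliptic operators}

We use a block version of an inequality of Kahan \cite{kahan}, with a crude constant.

\begin{lemma}\label{l-kahan}
Let $X$ be a bounded operator on an orthogonal sum of $r$ Hilbert spaces. Assume that $X$ is block upper triangular, with skew-adjoint diagonal blocks. Then
\[
\|X+X^*\|\le2\lceil\log_2r\rceil\,\|X-X^*\|.
\]
\end{lemma}
\begin{proof}
Let $X_+$ be the strictly upper triangular part of $X-X^*$. Then $X+X^*=X_++X_+^*$. Bisect the set of indices repeatedly. This writes $X_+$ as a sum of at most $\lceil\log_2r\rceil$ operators, each of which is an orthogonal sum of rectangular corners of $X-X^*$. Each of them has norm at most $\|X-X^*\|$.
\end{proof}

\begin{proposition}\label{p-ell}
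Assume that $\Delta$ is elliptic and that {\rm(H)} holds, possibly with $\eta=0$. Then $\eta=0$, and the generator of $(\nu_t)$ is $\Delta+B$ for some $B\in\g$.
\end{proposition}
\begin{proof}
Let $O$ be a small invariant neighborhood of $e$ in $V$, and set
\[
Jf=\int\Big(f(h)-f(e)-1_O(h)\,\big((\log h)f\big)(e)\Big)\,d\eta(h).
\]
We can write $Af=(\Delta+Q+B)f(e)+Jf$, with $Q$ a quadratic element and $B\in\g$. The functional $J$ is invariant under conjugation. It therefore generates a semigroup of invariant measures, whose images under $\rho$ are central in $\cM$. As in Proposition \ref{p-T}, the generator of this operator semigroup restricts to a bounded operator $J_\Lambda$ on $\cH_\Lambda$. This operator is central in $\cN$.

It follows that $Q+B$ commutes with the spectral projections of $\Delta$ on $\bigcup_\Lambda\cH_\Lambda$. So does its formal adjoint $Q-B$, and hence so do $Q$ and $B$. Denoting their restrictions by $Q_\Lambda$ and $B_\Lambda$, we have
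\begin{equation}\label{e-split}
T_\Lambda=Q_\Lambda+B_\Lambda+J_\Lambda,\qquad Q_\Lambda^*=Q_\Lambda,\quad B_\Lambda^*=-B_\Lambda.
\end{equation}

Since $\Delta$ is elliptic, smooth vectors satisfy $\|Y_if\|\le C\|(1-\Delta)^{1/2}f\|$ and $\|Y_iY_jf\|\le C\|(1-\Delta)f\|$ (see \cite{nelson}). Thus $\|B_\Lambda\|=O(\sqrt\Lambda)$ and $\|Q_\Lambda\|=O(\Lambda)$. Splitting the jumps at distance $\delta$ from $e$ gives
\[
\|J_\Lambda\|\le C\Lambda\int_{d(e,h)<\delta}d(e,h)^2\,d\eta(h)+C_\delta\sqrt\Lambda
\]
for every small $\delta>0$, so $\|J_\Lambda\|=o(\Lambda)$. In particular the sum \eqref{e-T} has $O(\Lambda)$ nonzero terms.

Let $F_k$ be the range of $\sum_{l\le k}E_l$. With respect to the spaces $F_k\ominus F_{k-1}$, the operator $T_\Lambda$ is block upper triangular, with diagonal blocks $2\pi ik$. The operator $J_\Lambda$ is block diagonal, being central. We can therefore apply Lemma \ref{l-kahan} to $X=T_\Lambda-\frac12(J_\Lambda-J_\Lambda^*)$. We obtain
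\[
\|2Q_\Lambda+J_\Lambda+J_\Lambda^*\|=O(\sqrt\Lambda\,\log\Lambda),
\]
and hence $\|Q_\Lambda\|=o(\Lambda)$.

Since $Q$ commutes with the spectral projections, a dyadic orthogonal decomposition shows that for every $\varepsilon>0$
\[
\|Qf\|\le\varepsilon\|\Delta f\|+C_\varepsilon\|f\|.
\]
This holds first on $\bigcup_\Lambda\cH_\Lambda$, and then on $C_c^\infty(G)$ by approximation in the graph norm of $\Delta$. Apply it to $f=ae^{i\lambda\phi}$, with $a\in C_c^\infty(G)$ and $\phi$ smooth and real. Letting $\lambda\to\infty$ and then $\varepsilon\to0$, we see that the principal symbol of $Q$ vanishes. Thus $Q=0$.

Now $T_\Lambda=B_\Lambda+J_\Lambda$ is normal and has imaginary spectrum, so it is skew-adjoint. For $f\in\cH_\Lambda$ this gives
\[
0=\langle(J_\Lambda+J_\Lambda^*)f,f\rangle=-\int\|\rho(h)f-f\|^2\,d\eta(h).
\]
As $\Lambda$ is arbitrary and $\rho$ is faithful, $\eta=0$.
\end{proof}

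\subsection{Proof of the main theorems}

\begin{proof}[Proof of Theorem \ref{t-nojump}]
Suppose that $\eta\ne0$, and pass to the quotient given by Proposition \ref{p-red}. If $G$ is unimodular, so is the quotient, and we contradict Proposition \ref{p-unim}. If $\Delta$ is elliptic, so is its image, and we contradict Proposition \ref{p-ell}. Hence $\eta=0$.

The generator is thus a differential operator $L=\Delta+Q+B$. Left- and right-invariant operators commute, so \eqref{e-comm} gives $L\Delta f(e)=\Delta^RLf(e)=\Delta Lf(e)$. This means that $[Q+B,\Delta]=0$. Taking formal adjoints, we also get $[Q-B,\Delta]=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-list}]
If $B\in\mathfrak k_\Delta$, the measures $\mu_t$ and $\delta_{\exp sB}$ commute, and $\mu_t*\delta_{\exp tB}$ is the semigroup generated by $\Delta+B$. Since $P_1$ is injective, it is an embedding if and only if $\exp B=e$. We must show that every embedding has a generator of this form.

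Assume (a). By Theorem \ref{t-nojump} the generator is $\Delta+Q+B$ with $B$ central. The decomposition \eqref{e-split} holds with $J_\Lambda=0$, since its derivation did not use ellipticity. The operators $Q_\Lambda$ and $B_\Lambda$ commute, so $T_\Lambda$ is normal. Its spectrum is imaginary, hence $Q_\Lambda=0$ for all $\Lambda$. As $Q$ is symmetric and $\bigcup_\Lambda\cH_\Lambda$ is dense, $Q=0$.

Assume (b) with $Z=0$. Theorem \ref{t-nojump} gives $\eta=0$ and $B\in\mathfrak k_\Delta$. Proposition \ref{p-ell}, with $V=\{e\}$, gives $Q=0$.

Assume (b) in general. Choose $c$ so large that $D=c(\Delta+Z)-\Delta$ is an elliptic sub-Laplacian, and let $\kappa_t$ be its heat measures. Since $Z=Z^R$, formula \eqref{e-comm} gives $\nu_t(Df)=\nu_t(D^Rf)$. Applied to the left translates of $f\in C_c^\infty(G)$, this says that $R_tDf=DR_tf$. By (F1) for $D$, the operator $R_t$ commutes with $e^{sD}$. The same argument applies to $P_t$.

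Hence $\nu_t*\kappa_t$ is a convolution semigroup. Its value at time one is $\mu_1*\kappa_1$, the heat measure of the elliptic operator $c(\Delta+Z)$. By the previous case its generator is $c(\Delta+Z)+B$, with $[B,\Delta+Z]=0$. Subtracting $D$, we find that the generator of $(\nu_t)$ is $\Delta+B$, with $B\in\mathfrak k_\Delta$.
\end{proof}

\section{Embeddings on 3D unimodular Lie groups}\label{s-ex}

\begin{proposition}
Let $G$ be a connected unimodular Lie group of dimension three. For every sub-Laplacian on $G$, the embeddings of $\mu_1$ are given by \eqref{e-list}.
\end{proposition}
\begin{proof}
The elliptic case is covered by (b). Let then $\Delta=X_1^2+X_2^2$, and suppose that (a) fails. There is $K\in\mathfrak k_\Delta$ that acts nontrivially on the horizontal plane. We normalize it so that $[K,X_1]=X_2$ and $[K,X_2]=-X_1$. Then $K$ is not horizontal, and $X_1,X_2,K$ is a basis of $\g$.

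The element $[X_1,X_2]$ commutes with $K$, so it equals $\kappa K$ for some $\kappa\in\R$. We have $\kappa\ne0$ because $X_1$ and $X_2$ generate $\g$. One checks that $C=X_1^2+X_2^2+\kappa K^2$ is $\Ad$-invariant. The operator $\Delta+\varepsilon C$ is elliptic when $|\varepsilon|<1$ and $\varepsilon\kappa>0$. Hence (b) holds.
\end{proof}

For structures of rank two, the proof shows that non-central inner isometries occur only for the Killing structures on $\mathfrak{su}(2)$ and $\mathfrak{sl}(2,\R)$. In these cases $\mathfrak k_\Delta=\R K$. With $K$ normalized as above, we obtain the following list.

\begin{center}
\begin{tabular}{|l|l|l|}\hline
Group & Structure of rank two & Generators of the embeddings\\ \hline
Heisenberg group & any & $\Delta$\\ \hline
$SE(2)$ & any & $\Delta$\\ \hline
$SU(2)$, $SL(2,\R)$ & Killing & $\Delta+4\pi kK,\quad k\in\Z$\\ \hline
$SO(3)$, $PSL(2,\R)$ & Killing & $\Delta+2\pi kK,\quad k\in\Z$\\ \hline
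universal cover of $SL(2,\R)$ & any & $\Delta$\\ \hline
any 3D simple group & not Killing & $\Delta$\\ \hline
\end{tabular}
\end{center}

\begin{remark}
The H\"ormander condition is needed for \eqref{e-list}. On $SE(2)$, let $X,Y$ generate the translations and let $K$ generate the rotations. For $|\varepsilon|\le1$, consider the process with generator $(1+\varepsilon)X^2+(1-\varepsilon)Y^2+2\pi K$. It makes one full turn in unit time, and this averages its covariance. Its law at time one is therefore the isotropic Gaussian measure on the translation subgroup, for every $\varepsilon$.
\end{remark}

\end{document}
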